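\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RRpn}{\mathbb{R}_{>0}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tx}{\tilde x}

\begin{document}

\title{Descent Inclusions and a Universal Bound on the\\ Length of Trajectories of Toric Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The global attractor conjecture, now a theorem, says where the trajectories of a toric (complex balanced) dynamical system end. Here we bound the route they take. We prove that \emph{the length of a trajectory between any two times is at most $C$ times the distance between its two endpoints}. The constant $C$ depends only on the reaction network, and not on the rate constants, the equilibrium or the initial condition. Thus a closed ideal chemical system can oscillate only in proportion to the net amount of matter that it converts, however much free energy the conversion releases.

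The proof uses \emph{descent inclusions}, which keep only the thermodynamic direction of each reaction. We construct strict Lyapunov functions for them whose Lipschitz constant does not depend on the equilibrium. The same functions bound the internal turnover of an open system by its exchange with the environment. They also bound the mean speed on any attractor of any mass-action system by the flux through the complement of any deficiency zero subnetwork.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a finite directed graph whose vertices are points of $\RR^n$, that is, a Euclidean embedded graph or \emph{reaction network}. A choice of positive rate constants turns $G$ into the dynamical system\footnote{This is a \emph{mass-action system} if the vertices have non-negative integer coordinates. Our arguments do not need this assumption.}
\begin{equation}\label{MA}
\dot x=\sum_{y\to y'\in G}k_{y\to y'}\,x^y\,(y'-y),\qquad x\in\RRpn .
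\end{equation}
The system is called \emph{toric}~\cite{TDS}, or \emph{complex balanced}~\cite{HJ}, if some $x^*\in\RRpn$ satisfies
\begin{equation}\label{CB}
\sum_{y\to \bar y\in G}k_{y\to\bar y}\,(x^*)^y=\sum_{\bar y\to y\in G}k_{\bar y\to y}\,(x^*)^{\bar y}\qquad\text{for every vertex }\bar y .
\end{equation}
This class contains the detailed balanced systems, which describe closed chemical reactors. It also contains every system whose graph is weakly reversible and has deficiency zero\footnote{\emph{Weakly reversible} means that every edge lies on a directed cycle. The \emph{deficiency} is the number of vertices, minus the number of connected components, minus the dimension of $S=\mathrm{span}\{y'-y: y\to y'\in G\}$.}~\cite{Feinberg,Horn72}.

Horn and Jackson~\cite{HJ} proved that a toric system has exactly one equilibrium in each set $(x_0+S)\cap\RRpn$, that this equilibrium satisfies~(\ref{CB}), and that the free energy
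\[
H(x)=\sum_i \Big(x_i\log\frac{x_i}{x_i^*}-x_i+x_i^*\Big)
\]
decreases along trajectories. Horn~\cite{Horn74} conjectured that the equilibrium attracts the whole set. After many special cases, such as~\cite{Anderson,CNP}, a general proof was given by Craciun~\cite{Craciun} by means of toric differential inclusions. Persistence and permanence of all weakly reversible mass-action systems have since been proved in~\cite{OAI1,OAI2}; see also~\cite{Lv}. So the end point of a trajectory is known.

A natural question remains: \emph{how long can the way to equilibrium be?} A closed vessel with a large supply of fuel can imitate an open system for a long time~\cite{REA}, and so it can oscillate many times. The function $H$ gives no uniform limit to this, for two reasons. The free energy of a fixed amount of fuel becomes arbitrarily large as the rate constants vary. Also, a reaction that runs close to its own equilibrium moves matter at almost no cost in free energy. One might therefore expect that a trace of sufficiently energetic fuel could pay for any number of large oscillations.

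We will see that this is impossible. Every trajectory of every toric system with graph $G$ satisfies
\[
\int_s^t|\dot x|\,d\tau\ \le\ C_G\,|x(t)-x(s)|\qquad\text{for all }s<t,
\]
where $C_G$ depends on $G$ alone. For one fixed trajectory, finite length already follows from global convergence and the exponential stability of the equilibrium. The content of the inequality is that a single constant serves all rate constants, all initial conditions and all time intervals.

\bigskip

We will derive this from a statement in which no kinetic law appears. Fix a finite set $\Delta\subset\RR^n$ and a vector $b\in\RR^n$, and put
\[
\mu(x)=\log x-b .
\]
For $b=\log x^*$ this is the gradient of $H$, the vector of chemical potentials. The \emph{descent inclusion} given by $\Delta$ and $b$ is
\begin{equation}\label{DI}
\dot x=\sum_{v\in\Delta}j_v\,v,\qquad j_v\ge0,\qquad j_v=0\ \text{ unless }\ v\cdot\mu(x)<0 .
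\end{equation}
Each reaction may run at any speed, provided that it lowers the free energy. This is a variant of the toric differential inclusions of~\cite{Craciun,CraciunSIAGA}, with uncertainty regions of width zero and with the apex of the fan at an arbitrary point $b$. Write $\Delta_G$ for the set of differences of distinct vertices that lie in the same connected component of $G$.

\bigskip
\noindent{\bf Theorem A.} \emph{If $x^*$ satisfies~(\ref{CB}), then the system~(\ref{MA}) has the form~(\ref{DI}) with $\Delta=\Delta_G$, $b=\log x^*$ and continuous functions $j_v=j_v(x)$.}

\bigskip
\noindent This is known; it is the local equivalence theorem of Gorban~\cite{Gorban}. Our main construction is the following. Here $D_vV$ is the upper right derivative of $V$ in the direction $v$.

\bigskip
\noindent{\bf Theorem B.} \emph{For every finite $\Delta\subset\RR^n$ there is a constant $C$ with the following property. For every $b\in\RR^n$ there is a $C$-Lipschitz function $V:\RRpn\to\RR$ such that}
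\[
D_vV(x)\le-1\qquad\text{\emph{whenever }}v\in\Delta\text{\emph{ and }}v\cdot\mu(x)<0 .
\]

\noindent So each unit of reaction lowers $V$ by a fixed amount, however weakly it is driven, while each unit of matter carries a bounded amount of $V$, however energetic it is. This allows us to add an arbitrary external term.

\bigskip
\noindent{\bf Theorem C.} \emph{Let $\dot x=\sum_{v\in\Delta}j_v v+w$ on $[s,t]$, with $j_v$ as in~(\ref{DI}) and $w$ integrable. Then, with the constant of Theorem B,}
\[
\sum_{v\in\Delta}\int_s^t j_v\,d\tau\ \le\ C\Big(|x(t)-x(s)|+\int_s^t|w|\,d\tau\Big).
\]

\noindent For a detailed balanced system the left side is the sum of the integrals of the absolute net reaction rates. The bound is unchanged if catalysts multiply these rates by arbitrary non-negative factors that depend on time and state. Taking $w=0$ leads to the result announced above.

\bigskip
\noindent{\bf Theorem D.} \emph{For every graph $G$ there is a constant $C_G$ such that every solution of every toric dynamical system with graph $G$ satisfies}
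\begin{equation}\label{chord}
\int_s^t|\dot x|\,d\tau\ \le\ C_G\,|x(t)-x(s)|\qquad(s<t).
\end{equation}
\emph{If $x^*$ is the positive equilibrium in $x(0)+S$, then also}
\begin{equation}\label{stab}
\int_0^t|\dot x|\,d\tau+|x(t)-x^*|\ \le\ C_G\,|x(0)-x^*|\qquad(t\ge0).
\end{equation}

\noindent Finally, we obtain a statement about \emph{all} systems~(\ref{MA}), including periodic and chaotic ones.

\bigskip
\noindent{\bf Theorem E.} \emph{For every graph $G$ there is a constant $C_G$ such that, for every subgraph $G_0$ of deficiency zero, all rate constants, and every solution of~(\ref{MA}),}
\[
\int_s^t|\dot x|\,d\tau\ \le\ C_G\Big(|x(t)-x(s)|+\sum_{y\to y'\in G\setminus G_0}\int_s^t k_{y\to y'}\,x^y\,d\tau\Big).
\]
\emph{Neither $G$ nor $G_0$ needs to be weakly reversible.}

\bigskip

Here are some direct consequences.

\begin{itemize}
\item \emph{Oscillations are paid for in matter.} If a concentration in a toric system rises and falls $N$ times by an amount $a$ during $[s,t]$, then $2Na\le C_G|x(t)-x(s)|$.
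\item \emph{Stability is uniform.} By~(\ref{stab}), no deviation from equilibrium, small or large, is ever amplified by more than the factor $C_G$. The level sets of $H$ do not show this, because they become arbitrarily elongated as $x^*$ varies.
\item \emph{Open systems have a speed limit.} Add a flow term $w=\gamma(x_{\rm in}-x)$ to a toric system. By Theorem C, the long-time mean speed of a bounded solution is at most a constant depending on $G$ times $\gamma\sup|x_{\rm in}-x|$, however fast the reactions are. Similarly, by Theorem E, the mean speed of any bounded solution of~(\ref{MA}) is limited by the mean flux through any set of reactions whose removal leaves deficiency zero.
\item \emph{Singular limits exist along subsequences.} A uniformly bounded sequence of toric trajectories with graph $G$ has uniformly bounded variation. By Helly's theorem it has a pointwise convergent subsequence, in whatever way the rate constants tend to $0$ or $\infty$.
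\end{itemize}

The closest earlier results that we know concern linear systems or steady states. Hendrickx and Tsitsiklis~\cite{HT} proved finite length for cut-balanced consensus dynamics. G\"unt\"urk and Thao~\cite{GT} proved it for products of relaxed orthogonal projections, which corresponds to one fixed quadratic free energy; their constant depends on angles that degenerate in our setting. Steepest descent curves of convex functions have controlled length~\cite{MP}, but solutions of~(\ref{DI}) can be almost tangent to the level sets of $H$. For constant $x$, Theorem C reduces to the loop law of flux balance analysis~\cite{BLQ} and the fact that a network has finitely many ``gears''~\cite{BE}. Thermodynamic speed limits such as~\cite{YI} do apply to transients, but they involve the entropy production and the kinetic activity.

Our proofs neither use nor reprove the global attractor theorem. The constants that they give are very large, and we do not try to optimize them.

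\section{Definitions and notation}

We write $|u|=\sum_i|u_i|$ and $\|u\|=\max_i|u_i|$. Lipschitz constants refer to $|\cdot|$. For $c\in\RRpn$ we put $\langle p,q\rangle_c=\sum_ic_ip_iq_i$, with norm $|\cdot|_c$ and distance $\dist_c$. The \emph{truncation} of a number $\alpha$ at level $m>0$ is
\[
[\alpha]_m=\max(-m,\min(\alpha,m)).
\]
The set $\Delta$ is fixed, and $L=\max_{v\in\Delta}|v|$. The \emph{wall} of $v\in\Delta$ is the hypersurface $v\cdot\mu(x)=0$.

\emph{The letter $C$ denotes constants that depend only on $\Delta\subset\RR^n$, and never on $b$ or $x$.} In contrast, the symbols $O(\cdot)$ and $o(\cdot)$ refer to a limit $\tx\to x$ at a fixed point $x$, and their constants may depend on $x$ and on fixed auxiliary parameters.

\begin{defn}
A \emph{driven solution} is an absolutely continuous curve $x:[s,t]\to\RRpn$, together with integrable functions $j_v\ge0$ and $w$, such that at almost every time $\dot x=\sum_vj_vv+w$, and $j_v=0$ unless $v\cdot\mu(x)<0$.
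\end{defn}

This is the meaning of the hypothesis of Theorem C. For a function $V$ on $\RRpn$ we put
\[
D_vV(x)=\limsup_{h\downarrow0}\frac{V(x+hv)-V(x)}{h}.
\]
We use two standard facts about such derivatives. If $\limsup_{\tx\to x}|V(\tx)-V(x)|/|\tx-x|\le K$ at every $x$, then $V$ is $K$-Lipschitz, since $\RRpn$ is convex. If $V$ is Lipschitz and $D_vV\le-1$ on a segment $[x,x+hv]$, then $V(x+hv)\le V(x)-h$.

\section{Embedding of toric dynamical systems into descent inclusions}

\begin{proof}[Proof of Theorem A]
We include a short proof for completeness. By~(\ref{CB}) the numbers $k_{y\to y'}(x^*)^y$ form a circulation on $G$, which is a positive combination of directed cycles. Since $x^y=(x^*)^ye^{y\cdot\mu(x)}$, it is enough to treat one cycle $y_1\to\dots\to y_r\to y_1$ with the vector field
\[
\sum_iu_i\,(y_{i+1}-y_i)=\int_0^\infty\sum_{i:\,u_i>\tau}(y_{i+1}-y_i)\,d\tau,\qquad u_i=e^{y_i\cdot\mu(x)} .
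\]
The inner sum vanishes if it contains all indices or none. Otherwise its indices split into maximal cyclic arcs $i,\dots,l-1$, and each arc contributes $y_l-y_i$. Here $u_l\le\tau<u_i$, so $(y_l-y_i)\cdot\mu(x)<0$. A given arc occurs when $\max(u_{i-1},u_l)\le\tau<\min(u_i,\dots,u_{l-1})$, and the length of this interval is continuous in $x$.
\end{proof}

\section{Strategy for the proof of Theorem B}

Consider first the exchange reactions $\Delta=\{e_j-e_i: i\ne j\}$ with $b=0$. They move matter from larger to smaller coordinates, and $V=\sum_{i<j}|x_i-x_j|$ has the required properties. This function has a crease along every wall. In general the walls are curved, and their relative positions change with $b$.

The gradient $\mu$ of the free energy has the correct sign against every $v\in\Delta$. It fails in two ways: $v\cdot\mu$ is too small near the wall of $v$, and $\mu$ is too large far from equilibrium. At a single point it is easy to replace $\mu$ by a bounded vector that has the same signs with a margin, because there are finitely many sign patterns. The difficulty is to make these vectors into a \emph{gradient}. We treat the two failures separately.

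\medskip
\noindent\underline{Step 1.} We create the creases, without regard to what happens away from the walls.

\begin{prop}\label{near}
There are $\rho\in(0,1]$ and $C_1$, depending only on $\Delta$, such that for every $b$ there is a $C_1$-Lipschitz function $V_1$ with
\[
D_vV_1(x)\le-1\qquad\text{whenever }v\in\Delta\text{ and }-\rho\le v\cdot\mu(x)<0 .
\]
\end{prop}

\noindent\underline{Step 2.} We truncate the free energy, allowing a small error.

\begin{prop}\label{far}
For every $\eps>0$ there is $C_\eps$, depending only on $\Delta$ and $\eps$, such that for every $b$ there is a $C_\eps$-Lipschitz function $V_2$ with
\[
D_vV_2(x)\le[v\cdot\mu(x)]_1+\eps\qquad\text{for all }v\in\Delta\text{ and }x\in\RRpn .
\]
\end{prop}

\noindent\underline{Step 3.} We add a large multiple of $V_2$ to $V_1$. Near a wall $V_1$ absorbs the error of $V_2$, and elsewhere $V_2$ dominates.

\medskip

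In Steps 1 and 2 the construction depends on the relative sizes of the coordinates of $x$. It therefore gives a discontinuous function at first. In both cases a jump is proportional to the size of the coordinate that causes it, and we remove the jumps by averaging over the places where they occur.

\section{Construction near the walls}

Near a point $x$ the free energy is approximately quadratic, with weights $c=x$. The ratios of these weights are arbitrary, so we need a construction for quadratic forms that is uniform in $c$.

\subsection{Patterns}

Define finite sets $N_n\subset N_{n-1}\subset\dots\subset N_0$ by
\[
N_n=\Delta,\qquad N_{k-1}=N_k\cup\{g'_i\,g-g_i\,g':\ g,g'\in N_k,\ 1\le i\le n\}.
\]
Fix an ordering $\sigma$ of the coordinates. To simplify notation, we number the coordinates in this order. We say that $c\in\RRpn$ \emph{follows} $\sigma$ if $c_j\le3c_k$ for all $j>k$. Put
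\[
\Gamma_k=\{g/g_k:\ g\in N_k,\ g_k\ne0,\ g_{k+1}=\dots=g_n=0\}.
\]
The sets $N_k$ do not depend on $\sigma$, and $\Gamma_k$ depends only on the first $k$ entries of $\sigma$.

\begin{defn}
A \emph{pattern} $P$ consists of a set $I\subset\{1,\dots,n\}$ and a vector $g^k\in\Gamma_k$ for each $k\in I$. Its subspace is $E_P=\{Q\in\RR^n: g^k\cdot Q=0\text{ for all }k\in I\}$.
\end{defn}

\begin{lem}\label{linalg}
Let $P$ be a pattern.

$(i)$ For each $k\notin I$ there is $u\in E_P$ with $u_k=1$, $u_j=0$ for $j<k$, and $\|u\|\le C$.

$(ii)$ If $v\in\Delta$ is not orthogonal to $E_P$, then there are $k\notin I$, $g\in\Gamma_k$ and $a\in\RR$ with $|a|\ge1/C$ such that $v\cdot Q=a\,g\cdot Q$ for all $Q\in E_P$.
\end{lem}

\begin{proof}
For $(i)$, set $u_j=0$ for all $j<k$ and for all $j>k$ outside $I$. Then solve the equations $g^j\cdot u=0$, for $j\in I$ and $j>k$, in increasing order.

For $(ii)$, let $k$ decrease from $n$. We maintain a vector $f\in N_k$, supported in $\{1,\dots,k\}$, that agrees on $E_P$ with a nonzero multiple of $v$. Initially $f=v$. If $f_k=0$, keep $f$. If $f_k\ne0$ and $k\in I$, write $g^k=g/g_k$ with $g\in N_k$, and replace $f$ by $g_kf-f_kg\in N_{k-1}$. If $f_k\ne0$ and $k\notin I$, stop and take $f/f_k\in\Gamma_k$. The process must stop, since otherwise it ends with $f=0$.

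The constants exist because there are finitely many orderings and patterns.
\end{proof}

\subsection{Rounding to a subspace}

Let $\Lambda>1$. For $I\subset\{1,\dots,n\}$ put
\[
\beta(I)=\Lambda^{\sum_{j\in I}2^{n-j}},\qquad W_c(I)=\sum_{k\in I}c_k\,\beta(I\cap\{1,\dots,k\}),
\]
and define
\begin{equation}\label{hdef}
h_\sigma(p,c)=\min_P\Big\{\tfrac12\dist_c(p,E_P)^2-W_c(I)\Big\}.
\end{equation}
So a pattern earns a reward for each equation that it imposes, and pays for the distance from $p$ to its subspace. The ordering of scales by binary words is taken from the pre-blueprints of~\cite{Craciun}. The next lemma plays the same role as the sign tolerance of the affine barriers in~\cite{OAI1}, and it is related to the boundedness theorem for successive projections in~\cite{ADW}.

\begin{lem}\label{round}
The number $\Lambda$ can be chosen, depending only on $\Delta$, so that the following holds. Let $c$ follow $\sigma$, let $P$ attain the minimum in~(\ref{hdef}), and let $Q$ be the $c$-orthogonal projection of $p$ on $E_P$. Then $\|p-Q\|\le C$, and for all $v\in\Delta$
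\[
v\cdot Q<0\quad\Longrightarrow\quad v\cdot p\le-4 .
\]
\end{lem}

\begin{proof}
Until the last sentence of this proof, constants do not depend on $\Lambda$.

Fix $k$, and let $P^-$ be obtained from $P$ by deleting the equations with index $\ge k$. Let $Q^-$ be the projection of $p$ on $E_{P^-}$. Since $e_k\in E_{P^-}$, we have $Q^-_k=p_k$. Since $E_P\subset E_{P^-}$, the minimality of $P$ and Pythagoras' theorem give
\[
\tfrac12c_k(Q_k-p_k)^2\le\tfrac12|Q-Q^-|_c^2\le W_c(I)-W_c(I\cap\{1,\dots,k-1\})\le3n\,c_k\,\beta(I).
\]
As $k$ was arbitrary,
\begin{equation}\label{close}
\|p-Q\|\le\sqrt{6n\,\beta(I)} .
\end{equation}

Now suppose that $v\cdot Q<0$. Take $k$, $g$, $a$ from Lemma~\ref{linalg}$(ii)$, and $u$ from Lemma~\ref{linalg}$(i)$. Then $g\cdot u=1$ and $|u|_c^2\le Cc_k$. Let $P^+$ be obtained by adding the equation $g$ to $P$. The point $Q-(g\cdot Q)u$ lies in $E_{P^+}$, and $\langle p-Q,u\rangle_c=0$. The minimality of $P$ therefore gives
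\[
\tfrac12(g\cdot Q)^2|u|_c^2\ \ge\ W_c(I\cup\{k\})-W_c(I)\ \ge\ c_k\,\Lambda\,\beta(I).
\]
For the last inequality, note that no term of $W_c$ decreases when $k$ is added, and that the new term is at least $c_k\Lambda\beta(I)$ because $2^{n-k}=1+\sum_{j>k}2^{n-j}$. Hence $v\cdot Q\le-\sqrt{\Lambda\beta(I)}/C$. With~(\ref{close}) we get
\[
v\cdot p\le-\sqrt{\beta(I)}\,\big(\sqrt\Lambda/C-L\sqrt{6n}\big).
\]
Since $\beta(I)\ge1$, this is at most $-4$ for large $\Lambda$. We fix such a $\Lambda$, and then~(\ref{close}) gives $\|p-Q\|\le C$.
\end{proof}

\subsection{From rounding to creases}

We now take a second envelope, as in the regularization of Lasry and Lions~\cite{LL}:
\begin{equation}\label{Psidef}
\Psi_\sigma(q,c)=\max_{p\in\RR^n}\Big\{h_\sigma(p,c)-\tfrac12|p-q|_c^2\Big\}.
\end{equation}
The maximum exists because $h_\sigma$ is continuous and $h_\sigma\le0$. For example, if $n=1$ and $\Delta=\{\pm1\}$, then $\Psi(q,c)=-\frac c2\max(\sqrt{2\Lambda}-|q|,0)^2$, which has the desired crease at $q=0$.

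\begin{lem}\label{crease}
$(i)$ If $c$ follows $\sigma$ and $p$ is a maximizer in~(\ref{Psidef}), then $\|p-q\|\le C$, and $v\cdot p\le-4$ for every $v\in\Delta$ with $v\cdot q<0$.

$(ii)$ If $c$ and $\tilde c$ follow $\sigma$, and $\tilde p$ is a maximizer for $(\tilde q,\tilde c)$, then
\[
\Psi_\sigma(\tilde q,\tilde c)-\Psi_\sigma(q,c)\le\langle\tilde p-\tilde q,\tilde q-q\rangle_c+\tfrac12|\tilde q-q|_c^2+C|\tilde c-c| .
\]

$(iii)$ Let two orderings $\sigma$ and $\tilde\sigma$ have a common initial segment, possibly empty, and let $J$ be the set of the remaining coordinates. Then
\[
|\Psi_\sigma(q,c)-\Psi_{\tilde\sigma}(q,c)|\le C\max_{j\in J}c_j .
\]
\end{lem}

\begin{proof}
$(i)$ The function maximized in~(\ref{Psidef}) is a minimum of finitely many smooth functions of $p$, one for each pattern. With respect to $\langle\cdot,\cdot\rangle_c$, the gradient of the function belonging to $P$ is $(p-Q_P)-(p-q)=q-Q_P$, where $Q_P$ is the projection of $p$ on $E_P$. At a maximizer, zero lies in the convex hull of the gradients of the minimizing patterns, since otherwise some direction would increase all of them. So $q$ is a convex combination of points $Q_P$ to which Lemma~\ref{round} applies. This gives $\|p-q\|\le C$. If $v\cdot q<0$, then $v\cdot Q_P<0$ for one of these points, and so $v\cdot p\le-4$.

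$(ii)$ Using $\tilde p$ as a competitor for $(q,c)$, we bound the left side by
\[
h_\sigma(\tilde p,\tilde c)-h_\sigma(\tilde p,c)+\tfrac12|\tilde p-q|_c^2-\tfrac12|\tilde p-\tilde q|_{\tilde c}^2 .
\]
Let $P$ and $Q$ be optimal for $h_\sigma(\tilde p,c)$. By Lemma~\ref{round} we have $\|\tilde p-Q\|\le C$, so
\[
h_\sigma(\tilde p,\tilde c)\le\tfrac12|\tilde p-Q|^2_{\tilde c}-W_{\tilde c}(I)\le h_\sigma(\tilde p,c)+C|\tilde c-c| .
\]
By $(i)$, replacing $\tilde c$ by $c$ in $|\tilde p-\tilde q|^2_{\tilde c}$ also costs at most $C|\tilde c-c|$. It remains to expand $|(\tilde p-\tilde q)+(\tilde q-q)|_c^2$.

$(iii)$ Let the common segment have length $k$. Let $h^{(k)}$ be the minimum in~(\ref{hdef}) over the patterns with $I\subset\{1,\dots,k\}$; it is the same for both orderings. Deleting the equations of index $>k$ from a pattern does not increase the distance, and lowers the reward by at most $C\max_Jc_j$. So both $h_\sigma$ and $h_{\tilde\sigma}$ lie between $h^{(k)}-C\max_Jc_j$ and $h^{(k)}$.
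\end{proof}

\subsection{Proof of Proposition~\ref{near}}

Let $\rho\in(0,1]$ and put $U_\sigma(x)=\rho\,\Psi_\sigma(\mu(x)/\rho,\,x)$. Let $\xi$ be uniformly distributed in $[1,2]^n$, and let $\sigma(x,\xi)$ list the coordinates in decreasing order of $\xi_ix_i$. Define
\[
V_1(x)=\mathbb E\,U_{\sigma(x,\xi)}(x).
\]
Fix $x$, let $\tx\to x$, and write $\sigma=\sigma(x,\xi)$ and $\tilde\sigma=\sigma(\tx,\xi)$. If $\tx$ is close to $x$, then both points follow $\sigma$, for every $\xi$. We split
\begin{equation}\label{split1}
V_1(\tx)-V_1(x)=\mathbb E\,[U_\sigma(\tx)-U_\sigma(x)]+\mathbb E\,[U_{\tilde\sigma}(\tx)-U_\sigma(\tx)] .
\end{equation}

\emph{The first term.} Apply Lemma~\ref{crease}$(ii)$ with $c=x$, $\tilde c=\tx$, $q=\mu(x)/\rho$ and $\tilde q=\mu(\tx)/\rho$. Since $\rho\,x_i(\tilde q_i-q_i)=\tx_i-x_i+O(|\tx-x|^2)$, we obtain
\begin{equation}\label{first1}
U_\sigma(\tx)-U_\sigma(x)\le(\tilde p-\tilde q)\cdot(\tx-x)+C\rho|\tx-x|+O(|\tx-x|^2).
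\end{equation}
The same estimate holds with $x$ and $\tx$ exchanged. By Lemma~\ref{crease}$(i)$, it follows that $|U_\sigma(\tx)-U_\sigma(x)|\le(C+o(1))|\tx-x|$.

\emph{The second term.} Suppose that $\sigma\ne\tilde\sigma$. At the first position where they differ, let $\sigma$ have the coordinate $i$ and let $\tilde\sigma$ have the coordinate $j$. All coordinates of $\tx$ from this position onward are at most $Cx_i$. By Lemma~\ref{crease}$(iii)$,
\[
|U_{\tilde\sigma}(\tx)-U_\sigma(\tx)|\le C\rho\,x_i .
\]
Moreover, $\xi_jx_j/x_i\le\xi_i\le\xi_j\tx_j/\tx_i$. This forces $x_j\le2x_i$, so for given $\xi_j$ it confines $\xi_i$ to an interval of length at most $C|\tx-x|/x_i$. Summing over the pairs $(i,j)$, we see that the second term in~(\ref{split1}) has absolute value at most $C\rho|\tx-x|$.

These estimates show that $V_1$ is $C$-Lipschitz. Now let $-\rho\le v\cdot\mu(x)<0$ and $\tx=x+hv$. For small $h>0$ we have $-2<v\cdot\tilde q<0$, so Lemma~\ref{crease}$(i)$ gives $v\cdot(\tilde p-\tilde q)\le-2$. By~(\ref{split1}) and~(\ref{first1}), $D_vV_1(x)\le-2+C\rho$. We choose $\rho$ with $C\rho\le1$. \qed

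\section{Construction away from the walls}

\subsection{Bounded copies of unbounded vectors}

Suppose that a vector $z$ is revealed one summand at a time. We want to answer each summand at once, so as to build a \emph{bounded} vector $d$ whose truncated products with $\Delta$ are those of $z$. The following lemma is proved in the Appendix.

\begin{lem}\label{copy}
For every finite $\Delta\subset\RR^n$ and every $N\ge0$ there is a constant $A$ with the following property. To each sequence $u_1,\dots,u_k\in\{0,1\}^n$ with $1\le k\le N$ one can attach an $A$-Lipschitz function $\theta_{u_1\dots u_k}:\RR^k\to[-A,A]$, so that for all $r\le N$, all $u_1,\dots,u_r$ and all $t\in\RR^r$, the vectors
\[
z=\sum_{k=1}^rt_ku_k,\qquad d=\sum_{k=1}^r\theta_{u_1\dots u_k}(t_1,\dots,t_k)\,u_k
\]
satisfy $[v\cdot d]_1=[v\cdot z]_1$ for all $v\in\Delta$.
\end{lem}

If we replace each $\theta(t)$ by $m\,\theta(t/m)$, we obtain $[v\cdot d]_m=[v\cdot z]_m$. The new functions are bounded by $Am$, and they are still $A$-Lipschitz.

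\subsection{Blocks of comparable coordinates}

Fix $R\ge1+\log n$ and put $m=(2L+1)R$. Let $\B=(B_1,\dots,B_r)$ be an ordered partition of $\{1,\dots,n\}$, and let $S_\ell=B_\ell\cup\dots\cup B_r$. For $x\in\RRpn$ put
\[
M_\ell=\sum_{i\in B_\ell}x_i,\qquad\lambda_\ell=\log M_\ell .
\]
We apply Lemma~\ref{copy}, at level $m$ and with $N=2n$, to the vectors and coefficients
\[
e_1,\dots,e_n,\ \mathbf 1_{S_1},\mathbf 1_{S_2},\dots,\mathbf 1_{S_r}\qquad\text{and}\qquad -b_1,\dots,-b_n,\ \lambda_1,\lambda_2-\lambda_1,\dots,\lambda_r-\lambda_{r-1}.
\]
The resulting vectors have the form
\[
z_i=\lambda_\ell-b_i,\qquad d_i=a_i+\Theta_\ell(\lambda_1,\dots,\lambda_\ell)\qquad(i\in B_\ell).
\]
Here $a$ comes from the first $n$ steps and depends only on $b$ and $R$, while $\Theta_\ell$ is the sum of the next $\ell$ functions $\theta$. We have $\|a\|\le CR$ and $|\Theta_\ell|\le CR$, and $\Theta_\ell$ is $C$-Lipschitz. It is important that \emph{the function $\Theta_\ell$ depends on the partition only through $B_1,\dots,B_{\ell-1}$}, because these blocks determine $S_1,\dots,S_\ell$.

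Define
\begin{equation}\label{Udef}
U_{R,\B}(x)=a\cdot x+\sum_{\ell=1}^r\Big(\sum_{i\in B_\ell}x_i\log\frac{x_i}{M_\ell}+\int_0^{M_\ell}\Theta_\ell(\lambda_1,\dots,\lambda_{\ell-1},\log s)\,ds\Big).
\end{equation}
At the point $x$ we will use the partition $\B_R(x)$ given by $S_1=\{1,\dots,n\}$ and
\[
B_\ell=\Big\{i\in S_\ell:\ x_i>e^{-R}\max_{j\in S_\ell}x_j\Big\},\qquad S_{\ell+1}=S_\ell\setminus B_\ell .
\]

\begin{lem}\label{smooth}
Let $\B=\B_R(x)$. There is a vector $p=p_R(x)$ with $\|p\|\le CR$ and $[v\cdot p]_1=[v\cdot\mu(x)]_1$ for all $v\in\Delta$, such that
\[
|U_{R,\B}(\tx)-U_{R,\B}(x)-p\cdot(\tx-x)|\le Ce^{-R}|\tx-x|+O(|\tx-x|^2),
\]
uniformly for $R$ in a bounded interval.
\end{lem}

\begin{proof}
Put $\eta_i=\log(x_i/M_\ell)$ for $i\in B_\ell$, and $p=d+\eta$. Then $\mu(x)=z+\eta$ and $\|\eta\|\le R+\log n\le2R$. So $\|p\|\le CR$ and $|v\cdot\eta|\le m-1$. Together with $[v\cdot d]_m=[v\cdot z]_m$, this gives $[v\cdot p]_1=[v\cdot\mu(x)]_1$.

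The part of~(\ref{Udef}) outside the integrals is smooth, with gradient $a+\eta$. In the $\ell$-th integral, the change of the upper limit contributes
\[
\Theta_\ell(\lambda_1,\dots,\lambda_\ell)\sum_{i\in B_\ell}(\tx_i-x_i)+O(|\tx-x|^2).
\]
These contributions add up to $p\cdot(\tx-x)+O(|\tx-x|^2)$. What remains is the change of the parameters $\lambda_k$, $k<\ell$, inside the $\ell$-th integral. It contributes at most $C\sum_{k<\ell}(M_\ell/M_k)|\tx-x|$. By the definition of the blocks, $M_\ell\le ne^{-R}M_k$ for $k<\ell$.
\end{proof}

Next we estimate the jump that occurs when the partition changes. For $i\in J\subset\{1,\dots,n\}$ write $r_{J,i}(x)=\log(\max_{j\in J}x_j/x_i)$.

\begin{lem}\label{jump}
Suppose that $\|\log\tx-\log x\|\le1/4$, and that $\B=\B_R(x)$ differs from $\tilde\B=\B_R(\tx)$. Then there are a set $J$ and an index $i\in J$ such that
\[
|R-r_{J,i}(x)|\le C\,\frac{|\tx-x|}{x_i}\qquad\text{and}\qquad|U_{R,\B}(x)-U_{R,\tilde\B}(x)|\le CR\,x_i .
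\]
\end{lem}

\begin{proof}
Let $\ell$ be the first index with $B_\ell\ne\tilde B_\ell$, and let $J=S_\ell=\tilde S_\ell$. Write $r_j=r_{J,j}$. Then
\[
B_\ell=\{j\in J:r_j(x)<R\},\qquad\tilde B_\ell=\{j\in J:r_j(\tx)<R\},
\]
and $|r_j(\tx)-r_j(x)|\le\min(1/2,\,C|\tx-x|/x_j)$. If $j$ lies in exactly one of these two blocks, then $R$ is between $r_j(x)$ and $r_j(\tx)$. We let $i$ be any such index, which proves the first inequality.

Put $B=B_\ell\cap\tilde B_\ell$. This set is not empty, since it contains an index with $r_j(x)=0$. Every $j\in J\setminus B$ has $r_j(x)\ge R-1/2\ge r_i(x)-1$, and hence $x_j\le e\,x_i$.

Now compare the two sums~(\ref{Udef}) at the point $x$. The terms with index less than $\ell$ coincide. A term with index greater than $\ell$ is at most $CR$ times the mass of its block in absolute value, hence at most $CRx_i$. The two terms with index $\ell$ contain the same function $\Theta_\ell$ and the same $\lambda_1,\dots,\lambda_{\ell-1}$. We reduce each of $B_\ell$ and $\tilde B_\ell$ to $B$ by deleting indices $j$ one at a time. Each deleted index has $r_j(x)\le R+1/2$. Its deletion changes the integral by at most $CRx_j$. With $M=\sum_{k\in J}x_k$, it changes the logarithmic sum by at most
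\[
\int_0^{x_j}\log\frac Ms\,ds=x_j\Big(1+\log\frac M{x_j}\Big)\le x_j\big(1+\log n+r_j(x)\big)\le CR\,x_j .
\]
Since $x_j\le e\,x_i$, the second inequality follows.
\end{proof}

\subsection{Proof of Proposition~\ref{far}}

A jump has size about $Rx_i$, and it occurs for an interval of values of $R$ of length about $|\tx-x|/x_i$. So we average with the weight $dR/R$, whose total mass can be made as large as we wish. For $T\ge1+\log n$ define
\[
V_2(x)=\frac1T\int_T^{Te^T}U_{R,\B_R(x)}(x)\,\frac{dR}R,\qquad\bar p(x)=\frac1T\int_T^{Te^T}p_R(x)\,\frac{dR}R .
\]
The integrands are piecewise continuous in $R$, and the weight has total mass one. With $\B=\B_R(x)$ and $\tilde\B=\B_R(\tx)$, the difference $V_2(\tx)-V_2(x)$ is the average of
\[
[U_{R,\B}(\tx)-U_{R,\B}(x)]+[U_{R,\tilde\B}(\tx)-U_{R,\B}(\tx)].
\]

The first bracket is estimated by Lemma~\ref{smooth}. The second vanishes unless $R$ lies in one of the intervals given by Lemma~\ref{jump}, one for each pair $(J,i)$. For a fixed partition, the function~(\ref{Udef}) is locally Lipschitz, uniformly for $R\in[T,Te^T]$. So, for the values of $R$ that belong to the pair $(J,i)$, the second bracket is at most $CRx_i+O(|\tx-x|)$ in absolute value. These values contribute at most
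\[
\frac1T\cdot Cx_i\cdot\frac{C|\tx-x|}{x_i}+O(|\tx-x|^2)
\]
to the average. Since $e^{-T}\le1/T$, we conclude that
\[
|V_2(\tx)-V_2(x)-\bar p(x)\cdot(\tx-x)|\le\frac CT\,|\tx-x|+O(|\tx-x|^2).
\]
As $\|\bar p\|\le CTe^T$, the function $V_2$ is $CTe^T$-Lipschitz, and
\begin{equation}\label{V2der}
D_vV_2(x)\le v\cdot\bar p(x)+C/T .
\end{equation}

If $v\cdot\mu(x)<1$, then $[v\cdot p_R]_1=[v\cdot\mu(x)]_1$ implies $v\cdot p_R\le[v\cdot\mu(x)]_1$ for every $R$. Choosing $T$ with $C/T\le\eps$, we obtain from~(\ref{V2der})
\begin{equation}\label{V2final}
D_vV_2(x)\le[v\cdot\mu(x)]_1+\eps\qquad\text{whenever }v\in\Delta\text{ and }v\cdot\mu(x)<1 .
\end{equation}
This is the range in which the inequality of Proposition~\ref{far} is asserted: it contains every direction allowed by~(\ref{DI}), and it is all that we use. For $v\cdot\mu(x)\ge1$ we claim only the Lipschitz bound. \qed

\section{Proof of the main theorems}

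\begin{proof}[Proof of Theorem B]
Take $\rho$, $C_1$ and $V_1$ from Proposition~\ref{near}. Put $K=(C_1L+2)/\rho$ and $\eps=1/(2K)$, and take $V_2$ satisfying~(\ref{V2final}). If $-\rho\le v\cdot\mu(x)<0$, then
\[
D_v(V_1+KV_2)(x)\le-1+K\eps=-\tfrac12 .
\]
If $v\cdot\mu(x)<-\rho$, then
\[
D_v(V_1+KV_2)(x)\le C_1L-K\rho+K\eps=-\tfrac32 .
\]
So $V=2(V_1+KV_2)$ has the required property, and its Lipschitz constant depends only on $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The function $V(x(\tau))$ is absolutely continuous. Consider a time at which it and $x$ are differentiable and the conditions on a driven solution hold. Since $V$ is $C$-Lipschitz,
\[
V(x(\tau+h))\le V\Big(x(\tau)+h\sum_vj_vv\Big)+Ch|w|+o(h).
\]
Go from $x(\tau)$ to $x(\tau)+h\sum_v j_vv$ along the successive segments $hj_vv$. For small $h$ these segments lie in a neighborhood of $x(\tau)$ on which $v\cdot\mu<0$ for every $v$ with $j_v>0$. Each of them therefore lowers $V$ by at least $hj_v$. Hence
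\[
\frac d{d\tau}V(x(\tau))\le-\sum_vj_v+C|w|
\]
almost everywhere. We integrate, and use $V(x(s))-V(x(t))\le C|x(t)-x(s)|$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Inequality~(\ref{chord}) follows from Theorems A and C, since $|\dot x|\le L\sum_vj_v$.

For~(\ref{stab}), take $b=\log x^*$. Enlarge $\Delta_G$ by finitely many nonzero generators of the polyhedral cone $S\cap\mathcal O$, for each closed orthant $\mathcal O$. The vector $x^*-x(t)\in S$ is a positive combination of generators $g$ from one orthant. No cancellation occurs in this combination, so each nonzero $g_i$ has the strict sign of $x_i^*-x_i(t)$. On the open segment from $x(t)$ to $x^*$, the number $\mu_i$ has the opposite sign, and therefore $g\cdot\mu<0$.

Thus the trajectory up to time $t$, followed by this segment, solves the enlarged descent inclusion. It joins $x(0)$ to $x^*$, and its length is the left side of~(\ref{stab}). Theorem C gives the result.
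\end{proof}

\begin{proof}[Proof of Theorem E]
Add to $G_0$ all missing reverse edges, with a common rate constant $\kappa>0$. The new graph is reversible and still has deficiency zero. By the deficiency zero theorem~\cite{Feinberg,Horn72}, its vector field $f_\kappa$ is toric. Write the given solution as $\dot x=f_\kappa(x)+w_\kappa$. As $\kappa\to0$, the term $w_\kappa$ tends uniformly on $[s,t]$ to
\[
\sum_{y\to y'\in G\setminus G_0}k_{y\to y'}\,x^y\,(y'-y).
\]
By Theorem A, we can apply Theorem C with $\Delta=\Delta_G$ and some $b=b_\kappa$. The vectors $b_\kappa$ may be unbounded, but the constant does not depend on them. We use $|\dot x|\le L\sum_vj_v+|w_\kappa|$ and let $\kappa\to0$.
\end{proof}

\begin{rem}
The equilibrium may also move, for example because the temperature changes. Our function $V=V_b$ satisfies
\[
|V_b(x)-V_{\tilde b}(x)|\le C\,|x|\,\|b-\tilde b\| .
\]
For $V_1$ this follows from Lemma~\ref{crease}$(i)$ and $(ii)$ with $\tilde c=c$, applied to small increments of $b$. For $V_2$ it holds because $a$ and $\Theta_\ell$ are $C$-Lipschitz in $b$. The proof of Theorem C then applies to any absolutely continuous $b(\tau)$, and adds the term $C\max_{[s,t]}|x|\int_s^t\|\dot b\|\,d\tau$ to the right side.
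\end{rem}

\section{Appendix: bounded copies, and the limits of the results}

\subsection{Proof of Lemma~\ref{copy}}

The proof is a Lipschitz version of the back-and-forth argument behind Fourier--Motzkin elimination. We use induction on $N$, for all finite sets $\Delta$ at once. The case $N=0$ is trivial.

Choose $m>0$ such that $m|v\cdot u|\ge1$ whenever $v\in\Delta$, $u\in\{0,1\}^n$ and $v\cdot u\ne0$. Put
\[
\Delta_u=\Big\{\frac v{v\cdot u}:\ v\in\Delta,\ v\cdot u\ne0\Big\},\qquad\Delta'=\Delta\cup\bigcup_u\Big\{\frac{g-g'}{4m}:\ g,g'\in\Delta_u\Big\}.
\]
For sequences of length less than $N$ we use the functions that the induction hypothesis provides for $\Delta'$.

Consider a sequence of length $N$. Let $z$ and $d$ be formed from its first $N-1$ terms, and let $u=u_N$. For $g\in\Delta_u$ put $\alpha_g=g\cdot z+t_N$ and $\delta_g=g\cdot d$. By the choice of $\Delta'$,
\begin{equation}\label{pairs}
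[\delta_g-\delta_{g'}]_{4m}=[\alpha_g-\alpha_{g'}]_{4m}\qquad(g,g'\in\Delta_u).
\end{equation}
There is a constant $K\ge m$, depending only on $\Delta$ and $N$, such that $|\delta_g|\le K-m$ in all cases. Define
\[
\varphi(\alpha)=\min(\alpha,m)-\frac{2K}m\max(-\alpha-m,0),\qquad\theta=\max\Big\{-K,\ \max_{g\in\Delta_u}\big(\varphi(\alpha_g)-\delta_g\big)\Big\}.
\]
Then $|\theta|\le K$, and $\theta$ is a Lipschitz function of $t_1,\dots,t_N$ with a constant that depends only on $\Delta$ and $N$. We claim that
\begin{equation}\label{claim}
[\theta+\delta_{g'}]_m=[\alpha_{g'}]_m\qquad\text{for all }g'\in\Delta_u .
\end{equation}

If $\alpha_{g'}\ge-m$, then $\theta+\delta_{g'}\ge\varphi(\alpha_{g'})=\min(\alpha_{g'},m)$. So it remains to show that
\[
\alpha_{g'}\le m\quad\Longrightarrow\quad\theta+\delta_{g'}\le\max(\alpha_{g'},-m).
\]
We check each term in the maximum that defines $\theta$. First, $-K+\delta_{g'}\le-m$. Next, a term with $\alpha_g\le-2m$ is smaller than $-K$ and can be ignored. Finally, let $\alpha_g>-2m$. Then $\alpha_g-\alpha_{g'}>-3m$, so~(\ref{pairs}) gives $\delta_g-\delta_{g'}\ge\min(\alpha_g-\alpha_{g'},4m)$. Hence
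\[
\varphi(\alpha_g)-\delta_g+\delta_{g'}\le\min(\alpha_g,m)-\min(\alpha_g-\alpha_{g'},4m)\le\max(\alpha_{g'},-3m).
\]
This proves~(\ref{claim}).

If $v\cdot u\ne0$, we multiply~(\ref{claim}), for $g'=v/(v\cdot u)$, by $v\cdot u$. This shows that $v\cdot(d+\theta u)$ and $v\cdot(z+t_Nu)$ have the same truncation at level $m|v\cdot u|\ge1$, and hence at level $1$. If $v\cdot u=0$, the last step changes neither product, and we use $\Delta\subset\Delta'$. \qed

\subsection{Limits of the results}

\emph{The constant must grow at least exponentially with the number of species.} Consider the bimolecular network
\[
X_0\rightleftharpoons2X_1,\quad X_1\rightleftharpoons2X_2,\quad\dots,\quad X_{r-1}\rightleftharpoons2X_r,\quad X_r\rightleftharpoons0 .
\]
It has deficiency zero, so it is toric for all rate constants. By continuity,~(\ref{chord}) remains valid when the reverse rate constants vanish and $x(0)=(1,0,\dots,0)$. The system is then linear, and $x(t)\to0$. If each forward rate constant is much larger than the next, the reactions run almost to completion one after another, and $x_r$ comes arbitrarily close to $2^r$. So $C_G\ge2^r$.

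\emph{Weak reversibility is not enough for Theorem D.} Inequality~(\ref{chord}) excludes periodic orbits, and these occur in weakly reversible networks of deficiency one~\cite{BH}.

\emph{Convexity of the free energy is not enough for Theorem C.} Bolte and Pauwels~\cite{BP} constructed a smooth convex function on the plane for which coordinate descent stays bounded but does not converge.

We do not know whether Theorem C holds, with a constant depending only on $\Delta$, for every free energy of the form $\sum_if_i(x_i)$ with $f_i$ convex. Our proof uses specific properties of the logarithm in both constructions.

\end{document}
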